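\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Vi}{V_{\mathrm{int}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE BRST Exact Actions for Extended Supersymmetric\\[4pt]
Yang-Mills Theories and the Pure Spinor Obstruction}

\bigskip\bigskip
{\bf Abstract}
\end{center}

\begin{quote}
We determine when the action of supersymmetric Yang-Mills theory in $D=3,4,6,10$, or of any of its dimensional reductions, is BRST exact. The functional whose variation gives the action must have a denominator depending on the constant supersymmetry ghost $\chi$, and we find all possible denominators. With at most eight supercharges they are the polynomials vanishing at $\chi=0$. With sixteen supercharges they form the ideal generated by the ten pure spinor quadrics, and no auxiliary fields can remove the singularity at pure spinors. In particular the N=4 action is exact at each nonzero value of $\chi$, but not continuously in $\chi$. In five to ten dimensions exactness fails even at a fixed generic pure spinor.

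\medskip
Keywords: Extended supersymmetry, BRST exact action, auxiliary fields, pure spinors.

\medskip
PACS numbers: 11.15.-q, 11.30.Pb, 12.60.Jv
\end{quote}

\bigskip

A BRST exact action is the characteristic feature of a cohomological field theory [1,2]. In supersymmetric Yang-Mills (SYM) theory one can look for this property without twisting, by including the supersymmetry (susy) transformations in the BRST operator with a constant commuting ghost $\chi$. In this way \"Ulker [3] wrote the four-dimensional N=2 action as an exact term, using the ghosts of one chirality and a denominator quadratic in them. Aidaoui and Tahiri [4] treated the N=1 theory with all its ghosts, by means of an auxiliary field and a constant antighost $\overline\chi$ normalized against $\chi$. They proposed that auxiliary fields should give exactness for every $N>1$ as well.

For sixteen supercharges, however, the known formulas concern particular values of $\chi$. The actions of the topological twists of the N=4 theory are exact up to a topological term [5,6], although the formula of Ref.~[6] is singular at two points of the family considered there. In ten dimensions, the auxiliary fields of Ref.~[7] make the action exact for a $Spin(7)$ invariant supercharge [8]. For an $SU(5)$ invariant one, Baulieu [9] found an additional Chern-Simons term, which he regarded as special to ten dimensions. A relation between the N=4 action and $\mathrm{Tr}\,\phi^2$, for a subset of the ghosts, was given in Ref.~[10].

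More recently, Elliott, Safronov and Williams [11] computed the twisted theory for every square-zero supercharge, one orbit at a time, in the Batalin-Vilkovisky (BV) formalism. Hul\'{\i}k and Grassi [12] studied which linear spaces of supercharges admit a common set of auxiliary fields. To our knowledge, it has not been decided whether the action is exact as a function of all the ghosts, or which singularities are unavoidable.

Here we answer these questions for the minimal SYM theories in $D=3,4,6,10$, reduced to any number $d\geq 1$ of space-time dimensions, with any compact simple gauge group $G$. For $d=4$, the values $D=4,6,10$ give N=1, 2, 4. We call $X$ a \emph{primitive} if its BRST variation is the action. We denote by $\I$ the ideal of polynomials $p(\chi)$ for which $p$ times the action is the variation of a functional polynomial in $\chi$. Let $v^M=\chi\gamma^M\chi$, where $M$ runs over all $D$ directions. For $D=10$, a nonzero $\chi$ with $v=0$ is called \emph{pure}. We prove the following.

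\begin{itemize}
\item[(i)] \emph{For $D=3,4,6$, the ideal $\I$ is generated by the components of $\chi$.}

\item[(ii)] \emph{For $D=10$ and every $d$, the ideal $\I$ is generated by the ten quadrics $v^M$. No choice of primitives near a pure spinor is continuous at that spinor. For $d=4$, a continuous choice for all $\chi\neq0$ is impossible even if only the ghosts of N=3 susy are kept.}

\item[(iii)] \emph{For $D=10$ and a fixed $\chi\neq0$, the action fails to be exact if and only if $\chi$ is pure and $\chi\gamma^{\mu_1\cdots\mu_5}\chi\neq0$ for some five space-time indices.}
\end{itemize}

The main result is (ii). It concerns the dependence on $\chi$, so it cannot be seen in any single twisted theory.

We begin by defining the action in a way that does not depend on auxiliary fields. Next we derive one identity, valid for all $D$ and $d$, from which every positive statement follows. We then obtain the obstruction by comparing a few quadratic and cubic terms of the action.

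\bigskip

Let us first fix the notation. The fields are a potential $A_M$ and an anticommuting spinor $\lambda$ with $2(D-2)$ components, both in the adjoint representation. They depend on $d$ coordinates $x^\mu$, which include time. The other $D-d$ directions span the internal space $\Vi$. All spaces are complexified, and $\chi$ is an arbitrary complex spinor. The symmetric matrices $\gamma^M$ map spinors to dual spinors, the symmetric matrices $\tilde\gamma^M$ map back, and $\tilde\gamma^M\gamma^N+\tilde\gamma^N\gamma^M=2\eta^{MN}$, with $\eta$ mostly plus. For a vector $n$ we write $\hat n=n_M\gamma^M$ and $\tilde n=n_M\tilde\gamma^M$. We also put $D_M=\partial_M+[A_M,\cdot\,]$, $\gamma^{MN}=\tilde\gamma^{[M}\gamma^{N]}$ and $\F=\frac12F_{MN}\gamma^{MN}$.

A \emph{functional} is the integral of a polynomial in the fields, the antifields introduced below, and their derivatives, with coefficients independent of $x$. Total derivatives, including topological terms, are dropped as in Ref.~[4]. The integral and the trace are not written. The classical action is [13]
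\begin{equation}
S_0=\tfrac14F_{MN}F^{MN}-\tfrac12\lambda\hat D\lambda .
\end{equation}
It is invariant under the odd transformation $\delta A_M=\chi\gamma_M\lambda$, $\delta\lambda=\F\chi$, owing to the Fierz identity [13,14] and its polarization,
\begin{equation}
\hat v\chi=0,\qquad \gamma^N\chi\,(\chi\gamma_N\psi)=-\tfrac12\hat v\psi .
\label{fierz}
\end{equation}
These identities also give
\begin{equation}
\delta^2A_M=-v^NF_{NM},\qquad \delta^2\lambda=-v^MD_M\lambda+K\hat D\lambda ,
\label{closure}
\end{equation}
where the symmetric matrix $K$ satisfies
\begin{equation}
K=\tfrac12\tilde v-\chi\chi^T,\qquad K\gamma^M\chi=0 .
\label{K}
\end{equation}

We add the Yang-Mills ghost $c$, and an antifield $\Phi^*$ of opposite parity for each $\Phi=A,\lambda,c$. The standard BV action [15,16,11] is
\begin{align}
\Sigma={}&S_0+A^{*M}(D_Mc+\chi\gamma_M\lambda)+\lambda^*(\F\chi-[c,\lambda])\nonumber\\
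&-c^*\left(\tfrac12[c,c]+v^MA_M\right)+\tfrac12\lambda^*K\lambda^* .
\label{Sigma}
\end{align}
For any even functional $Y$, let $Q_Y$ be the odd derivation defined, with left derivatives, by
\[
Q_Y\Phi=\frac{\delta Y}{\delta\Phi^*},\qquad Q_Y\Phi^*=\frac{\delta Y}{\delta\Phi},\qquad Q_Y\chi=0 .
\]
The BRST operator is $Q=Q_\Sigma$. In particular,
\begin{align}
QA_M&=D_Mc+\chi\gamma_M\lambda, & Q\lambda&=\F\chi+K\lambda^*-[c,\lambda],\nonumber\\
Qc&=-\tfrac12[c,c]-v^MA_M, & Q\lambda^*&=-\hat D\lambda-\hat A^*\chi-[c,\lambda^*].
\label{Q}
\end{align}
The master equation, which follows from (\ref{fierz})--(\ref{K}), gives $Q^2=-v^\mu\partial_\mu$. Thus $Q$ is nilpotent on functionals.\footnote{With translation ghosts the operator is $Q+\xi^\mu\partial_\mu+v^\mu\partial/\partial\xi^\mu$, and (i)--(iii) are unchanged. Our primitives do not contain $\xi$. Our proofs of nonexistence use only values of $\chi$ with $v^\mu=0$ along space-time, where one may set $\xi=0$.} For a constant matrix $R$ acting on fields of parity $|\Phi|$, the definition of $Q_Y$ gives
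\begin{equation}
Q_Y\left((-1)^{|\Phi|}\Phi^*R\Phi\right)=(R\Phi)\frac{\delta Y}{\delta\Phi}-(R^T\Phi^*)\frac{\delta Y}{\delta\Phi^*}.
\label{count}
\end{equation}

By (\ref{K}) and (\ref{Q}), both $QS_0$ and $Q(\frac12\lambda^*K\lambda^*)$ equal $-\lambda^*K\hat D\lambda$. The BRST invariant extension of the classical action is therefore
\begin{equation}
S_{ex}=S_0-\tfrac12\lambda^*K\lambda^*=(1-N_*)\Sigma ,
\label{Sex}
\end{equation}
where $N_*$ counts antifields. It is the derivative of the BV action $\tau\Sigma(\Phi,\Phi^*/\tau)$ with respect to the inverse squared coupling $\tau$, at $\tau=1$. This is the action meant in (i)--(iii).

\bigskip

We now check that every off-shell action reduces to (\ref{Sex}), by the usual elimination argument [17]. An \emph{off-shell formulation} consists of extra fields $H$, of any statistics, an action $S'$, and an antifield independent operator $Q'$ with $Q'S'=0$ and $Q'^2=-v^\mu\partial_\mu$. We require $H$ to be auxiliary in the following sense. For
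\[
\Sigma'=S'+\Phi^*Q'\Phi+H^*Q'H,
\]
the equations $\delta\Sigma'/\delta H=0$ at $H^*=0$ are equivalent to local equations $H=h(\Phi,\Phi^*)$, and the substitution $j$ of $H^*=0$, $H=h$ turns $\Sigma'$ into $\Sigma$.\footnote{The last condition is automatic if the elimination returns $S_0$ and the on-shell transformations, and respects dimension and ghost number. Indeed, in four-dimensional units, dimension plus half the ghost number is $0,\frac12,1,\frac32,2,\frac52,3$ for $\chi,c,A,\lambda,\lambda^*,A^*,c^*$, and $4$ for the Lagrangian. The only possible term nonlinear in the antifields is then $\lambda^*\lambda^*$, and (\ref{closure}) fixes its coefficient.} These data may be given on any set of values of $\chi$, and need only be continuous in $\chi$.

Extend $Q'$ to the antifields as $Q_{\Sigma'}$. It preserves the constraints defining $j$, since $Q'H^*=\delta\Sigma'/\delta H$ and $Q'^2H^*=-v^\mu\partial_\mu H^*$. As $\Sigma'$ is stationary in $H$, the map $j$ takes its derivatives with respect to $\Phi,\Phi^*$ to those of $\Sigma$. Hence
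\begin{equation}
jQ'=Qj,\qquad jS'=j(1-N_*)\Sigma'=S_{ex}.
\label{elim}
\end{equation}
It follows that $S'=Q'X$ implies $S_{ex}=Q(jX)$.

Gauge fixing adds a $Q'$ exact term and BRST doublets. The doublets can be removed by setting $\overline\chi$ equal to a function of $\chi$ and all their other members to zero. Thus \emph{an obstruction for $S_{ex}$ is also an obstruction for the classical and the gauge fixed action of every off-shell formulation.}

\bigskip

We turn to the construction of primitives. For a constant commuting dual spinor $\rho$, put $k=K\rho$, and let $W=\partial k/\partial\chi$ at fixed $\rho$, that is,
\begin{equation}
W\psi=\tilde\gamma^N\rho\,(\chi\gamma_N\psi)-\chi(\rho\psi)-(\rho\chi)\psi .
\label{W}
\end{equation}
This matrix has three properties:
\begin{equation}
\chi\gamma^MW\psi=-k\gamma^M\psi,\qquad W\F\chi=\F k+K\F^T\rho,\qquad WK=-\chi k^T-(\rho\chi)K .
\label{Wprop}
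\end{equation}
The first is the derivative of $\chi\gamma^Mk=0$. The second expresses the Lorentz covariance of $K$. The third follows from (\ref{W}) and (\ref{K}).

We start from $\rho\F\lambda$, a term familiar from Refs.~[3,4] and from localization [18]. Its variation is
\[
Q(\rho\F\lambda)=(\chi\gamma_ND_M\lambda)(\rho\gamma^{MN}\lambda)+\rho\F\F\chi+\rho\F K\lambda^* .
\]
The middle term equals $-\frac12(\rho\chi)F_{MN}F^{MN}$, because $\mathrm{Tr}\,F_{[MN}F_{PQ]}$ is a total derivative. In the first term we insert $\gamma^{MN}=\eta^{MN}-\tilde\gamma^N\gamma^M$. The functional $D_M\lambda^\alpha\,\lambda^\beta$ is symmetric in $\alpha,\beta$ by partial integration, so this term becomes
\[
(\chi\hat D\lambda)(\rho\lambda)-(\rho\tilde\gamma^N\hat D\lambda)(\chi\gamma_N\lambda)
=-(\hat D\lambda)W\lambda+(\rho\chi)\,\lambda\hat D\lambda .
\]
We obtain
\begin{equation}
Q(\rho\F\lambda)=-2(\rho\chi)S_0-(\hat D\lambda)W\lambda+\rho\F K\lambda^* .
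\label{first}
\end{equation}
On the other hand, (\ref{Q}) and (\ref{Wprop}) give
\begin{align}
Q(\lambda^*W\lambda)={}&-(\hat D\lambda)W\lambda+\rho\F K\lambda^*-(\rho\chi)\lambda^*K\lambda^*\nonumber\\
&+A^{*M}k\gamma_M\lambda+\lambda^*\F k-(\chi\lambda^*)(k\lambda^*).
\label{second}
\end{align}
The derivative of $v$ along $k$ vanishes, so the second line is the derivative of $\Sigma$ along $k$. Subtracting (\ref{second}) from (\ref{first}), we arrive at the identity\footnote{A ghost derivative of the BV action also accompanies the coupling derivative in the descent relation of Ref.~[10].}
\begin{equation}
Q\Psi_\rho=(\rho\chi)S_{ex}+\tfrac12(K\rho)^\alpha\frac{\partial\Sigma}{\partial\chi^\alpha},
\qquad \Psi_\rho=-\tfrac12\left(\rho\F\lambda-\lambda^*W\lambda\right).
\label{main}
\end{equation}

There are two ways to remove the last term. The first is to take $\rho=\hat n\chi$ for a constant vector $n$. Then $K\rho=0$, and (\ref{fierz}) reduces (\ref{W}) to $W=-K\hat n$. Therefore, for all $D$ and $d$,
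\begin{equation}
(n\cdot v)\,S_{ex}=-\tfrac12Q\left(\chi\hat n\F\lambda+\lambda^*K\hat n\lambda\right).
\label{vexact}
\end{equation}
So \emph{every $v^M$ belongs to $\I$.} For $D=10$ this is a covariant counterpart of the formula of Ref.~[8], valid for all sixteen ghosts at once.

The second way uses an R-symmetry. Suppose that $\Sigma$ is invariant under the variations $R\chi$, $R\lambda$, $\omega A$ of $\chi$, $\lambda$, $A$, with the contragredient variation of the antifields, where $\omega$ is an infinitesimal rotation of $\Vi$, possibly zero. Then (\ref{count}) gives
\begin{equation}
(R\chi)^\alpha\frac{\partial\Sigma}{\partial\chi^\alpha}=QJ_R,\qquad J_R=\lambda^*R\lambda-A^*\omega A .
\label{R}
\end{equation}

\bigskip

Let us apply this to $D=3,4,6$. Here the spinors are pairs of real numbers, complex numbers or quaternions [14]. Multiplication by the $D-3$ imaginary units defines R-symmetries $T_a$ with $\omega=0$. They commute with $\gamma^{MN}$, the matrices $\gamma^MT_a$ are antisymmetric, and
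\begin{equation}
T_aT_b+T_bT_a=-2\delta_{ab},\qquad K=\sum_a(T_a\chi)(T_a\chi)^T .
\label{T}
\end{equation}
The last relation is the completeness relation behind the usual auxiliary fields [7,19].\footnote{It suffices to check it for $v\neq0$. The spinors $\nu_0=\chi$, $\nu_a=T_a\chi$ obey $\nu_A\gamma^M\nu_B=\delta_{AB}v^M$ and form a basis of $\ker\hat v=\mathrm{im}\,\tilde v$. Hence $\frac12\tilde v-\sum\nu_A\nu_A^T$ annihilates all $\gamma^M\nu_B$. These span the dual spinors: if $\tilde v\gamma^M\psi=0$ for all $M$, contraction with $\gamma_M$ gives $\hat v\psi=0$, and then $v^M\psi=0$.} With a sum over $a$ understood, it implies
\[
k=(\rho T_a\chi)T_a\chi,\qquad W\lambda=(\rho T_a\chi)T_a\lambda+T_a\chi\,(\rho T_a\lambda).
\]
Equations (\ref{main}) and (\ref{R}) now give
\begin{equation}
(\rho\chi)S_{ex}=-\tfrac12Q\left(\rho\F\lambda-(\lambda^*T_a\chi)(\rho T_a\lambda)\right),
\label{low}
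\end{equation}
so every component of $\chi$ lies in $\I$.

The same formula holds without antifields in the usual off-shell formulation,
\begin{gather*}
S'=S_0-\tfrac12H_aH_a,\\
Q'\lambda=\F\chi+H_aT_a\chi-[c,\lambda],\qquad Q'H_a=-(T_a\chi)\hat D\lambda-[c,H_a].
\end{gather*}
Indeed, (\ref{first}) holds with $K\lambda^*$ replaced by $H_aT_a\chi$. The functional $(\hat D\lambda)T_a\lambda$ vanishes because $\gamma^MT_a$ is antisymmetric, and so
\[
Q'(H_a\,\rho T_a\lambda)=-(\hat D\lambda)W\lambda+H_a\,\rho\F T_a\chi-(\rho\chi)H_aH_a .
\]
We subtract, take $\rho=\overline\chi$ with $\overline\chi\chi=1$, and add any gauge fixing term $Q'\Psi_{gf}$. The complete quantum action is then
\begin{equation}
S_q=S'+Q'\Psi_{gf}=Q'\left(-\tfrac12\overline\chi(\F-H_aT_a)\lambda+\Psi_{gf}\right).
\label{quantum}
\end{equation}
This extends the formulas of Refs.~[3,4] to every $\chi\neq0$ in all these theories.\footnote{Ref.~[4] imposes $\overline\chi^a\chi_b=\delta^a_b$, which cannot hold literally since the left side has rank one. Only $\overline\chi\chi=1$ is used here, and $\overline\chi$ is inert under $Q'$.}

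To finish the proof of (i), we show that $S_{ex}$ is not exact at $\chi=0$. Otherwise, setting $c$ and the antifields to zero, the Lagrangian would equal the divergence of a local current on every solution. Its time average would then vanish on every periodic solution depending only on time. Choose an $su(2)$ subalgebra with $[\tau_1,\tau_2]=\tau_3$ and cyclic permutations. Take $A_1=f(x^0)\tau_1$, $A_2=f(x^0)\tau_2$, and all other fields zero. The field equations reduce to $\ddot f+f^3=0$, whose nonzero real solutions are periodic with $\langle\dot f^2\rangle=\langle f^4\rangle$. The Lagrangian is a nonzero multiple of $\dot f^2-\frac12f^4$, which has average $\frac12\langle f^4\rangle\neq0$. Thus every element of $\I$ vanishes at $\chi=0$, and (i) follows.

\bigskip

From now on $D=10$. We need the following facts about a pure spinor $\chi_0$ [20]. The space $L=\{\ell:\hat\ell\chi_0=0\}$ is isotropic of dimension five, and $\chi_0\gamma^{M_1\cdots M_5}\chi_0$ is a nonzero element of $\Lambda^5L$. Its space-time components therefore all vanish precisely when the projection of $L$ to space-time is not injective:
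\begin{equation}
\chi_0\gamma^{\mu_1\cdots\mu_5}\chi_0=0\ \text{ for all }\mu_1,\dots,\mu_5
\quad\Longleftrightarrow\quad L\cap\Vi\neq0 .
\label{five}
\end{equation}
Suppose that $\ell$ is a nonzero vector of $L\cap\Vi$, and choose $m\in\Vi$ with $\ell\cdot m=1$. The matrix $R=\ell_Mm_N\gamma^{MN}=1-\tilde m\hat\ell$ generates an internal rotation, and $R\chi_0=\chi_0$. If $\rho\chi_0=1$, then $K\rho=-\chi_0$. Equations (\ref{main}) and (\ref{R}) give
\begin{equation}
S_{ex}=Q\left(\Psi_\rho+\tfrac12J_R\right)\qquad\text{at }\chi=\chi_0 .
\label{pure}
\end{equation}
Together with (\ref{vexact}), this proves exactness in all the cases claimed in (iii).

\bigskip

The remaining assertions all come from one obstruction. Let $L\cap\Vi$ have dimension $5-r$. Choose a basis $\ell_1,\dots,\ell_5$ of $L$ such that the $\ell_i$ with $i>r$ span $L\cap\Vi$. For each $i>r$, let $u_i$ be a spinor with
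\begin{equation}
\chi_0\gamma^Mu_i=\ell_i^M,\qquad u_i\gamma^Mu_i=0 .
\label{u}
\end{equation}
On the line $\chi=\chi_0+tu_i$, the vector $v=2t\ell_i$ is internal. We shall prove:

\begin{quote}
($*$) \emph{There are no primitives $X(\chi)$, given at $\chi_0$ and at the points $\chi_0+tu_i$ for small $t$ and all $i>r$, whose coefficients are continuous at $\chi_0$. For $r=5$, this means that there is no primitive at $\chi_0$.}
\end{quote}
No covariance, gauge invariance, ghost number or power counting is required of $X$.

We use the $SU(5)$ variables of Refs.~[9,11]. Complete the basis by mutually orthogonal null vectors $\bar\ell^i$ with $\ell_i\cdot\bar\ell^j=\delta_i^j$. They act as creation operators on the vacuum $\chi_0$, and the spinors decompose as $\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$. For spinors $\psi,\psi'$ of degrees $p,q$, the product $\bar\ell^i\cdot(\psi\gamma\psi')$ vanishes unless $p+q=4$, and $\ell_i\cdot(\psi\gamma\psi')$ vanishes unless $p+q=6$. The space $\Lambda^4$ has a basis $\zeta_i$ with $\chi_0\gamma\zeta_i=\ell_i$. Hence $u_i=\zeta_i$ always solves (\ref{u}), and any solution differs from it by an element of $\Lambda^0\oplus\Lambda^2$. We expand
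\begin{equation}
A=A_i\bar\ell^i+\bar A^i\ell_i,\qquad
\lambda=\lambda_0\chi_0+\sum_{i<j}\lambda_{ij}\,\bar\ell^i_M\bar\ell^j_N\gamma^{MN}\chi_0+\psi^i\zeta_i ,
\end{equation}
and expand the antifields in the dual bases.

Suppose that $X(\chi)$ exists. We may replace it by its odd part and average it over constant gauge transformations. Since $G$ is simple, $X$ then has no linear terms, and its quadratic terms are traces of products of two variables. Let a superscript $(n,l)$ denote the part with $n$ fields or antifields and $l$ derivatives, and put $Q^{n,l}=Q_{\Sigma^{n,l}}$. The equation $QX=S_{ex}$ contains
\begin{align}
Q^{2,0}X^{2,0}&=(1-N_*)\Sigma^{2,0},\label{e20}\\
Q^{2,1}X^{2,0}+Q^{2,0}X^{2,1}&=(1-N_*)\Sigma^{2,1},\label{e21}\\
Q^{3,0}X^{2,0}+Q^{2,0}X^{3,0}&=(1-N_*)\Sigma^{3,0}.\label{e30}
\end{align}
We will show that these three equations are already inconsistent.

At $\chi_0$ we have $\Sigma^{2,0}=\bar A^*_i\psi^i-\frac12\lambda_0^*\lambda_0^*$. The only nonzero variations under $Q^{2,0}$ are thus
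\begin{equation}
\bar A^i\mapsto\psi^i,\qquad \lambda_0\mapsto-\lambda_0^*,\qquad \psi^*_i\mapsto-\bar A^*_i .
\label{doublets}
\end{equation}
We call the variables in (\ref{doublets}) \emph{paired}. The others, namely $c,A_i,\lambda_{ij}$ and their antifields, are \emph{unpaired}. A vertical bar will mean that all paired variables are set to zero. At $\chi_0$, every functional $Z$ satisfies $(Q^{2,0}Z)|=0$.

Consider the terms of $X^{2,0}(\chi_0)$ with one paired and one unpaired variable. By (\ref{e20}) their sum is annihilated by $Q^{2,0}$, so its paired factors can only be $\psi^i$, $\lambda_0^*$ or $\bar A_i^*$. The sum therefore equals $Q^{2,0}Z$ for an invariant quadratic functional $Z$. We replace $X(\chi)$ by $X(\chi)-QZ$, which is again a continuous family of primitives. We may then assume that
\[
X^{2,0}(\chi_0)=X'+X'',
\]
where $X'$ contains only unpaired variables and $X''$ only paired ones. A field and its antifield are always of the same kind. Hence, for every $Y$,
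\begin{equation}
\left(Q_YX^{2,0}(\chi_0)\right)\big|=Q_{Y|}X' .
\label{restrict}
\end{equation}

We now restrict (\ref{e21}) and (\ref{e30}) at $\chi_0$. We also restrict (\ref{e20}) at $\chi_0+tu_i$, divide by $t$, and let $t\to0$. The part of $Q^{2,0}$ of order $t^0$ drops out on restriction, so this limit needs only the continuity of $X^{2,0}$. By (\ref{restrict}), all the resulting equations have the form
\begin{equation}
Q_YX'=(1-N_*)Y .
\label{reduced}
\end{equation}
Let us list the functionals $Y$ which occur.

Equation (\ref{e30}) gives $Y=\Sigma^{3,0}|$, that is,
\begin{align}
Y_0={}&-\tfrac12c^*[c,c]+A^{*i}[A_i,c]+\sum_{i<j}\lambda^{*ij}\left([A_i,A_j]-[c,\lambda_{ij}]\right)\nonumber\\
&+\kappa\,\epsilon^{ijklm}\lambda_{ij}[A_k,\lambda_{lm}].
\label{Y0}
\end{align}
The constant $\kappa$ is nonzero, being proportional to the five-form of $\chi_0$ contracted with $\bar\ell^1,\dots,\bar\ell^5$.

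In $\Sigma^{2,1}|$ only the derivatives $\partial_i=\ell_i\cdot\partial$ occur. They vanish for $i>r$ and are linearly independent for $i\leq r$. Since $X'$ contains no derivatives, (\ref{e21}) splits into one equation for each $i\leq r$. With no sum over $i$, it has
\begin{equation}
Y_i=A^{*i}\partial_ic+\lambda^{*ij}\partial_iA_j+\kappa\,\epsilon^{ijklm}\lambda_{jk}\partial_i\lambda_{lm}
\qquad(i\leq r).
\label{Ya}
\end{equation}

Lastly, (\ref{e20}) gives the restriction of the $t$-derivative of $\Sigma^{2,0}$, which is
\[
-2c^*A_i+A^{*M}u_i\gamma_M\lambda+\tfrac12\lambda^*\tilde\ell_i\lambda^*-(u_i\lambda^*)\lambda_0^* .
\]
On restriction the last term vanishes, and only the component $\zeta_i$ of $u_i$ contributes to the second. By $SL(5)$ covariance the result is
\begin{equation}
Y_i=-2c^*A_i+\kappa'A^{*j}\lambda_{ij}+\kappa''\epsilon_{ijklm}\lambda^{*jk}\lambda^{*lm}
\qquad(i>r),
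\label{Yb}
\end{equation}
with constants $\kappa',\kappa''$ whose values are not needed.

Give $c,A_i,\lambda_{ij}$ the $SL(5)$ weights $0,e_i,e_i+e_j$, where $e_1+\dots+e_5=0$, and give the antifields the opposite weights. The functionals (\ref{Y0}), (\ref{Ya}), (\ref{Yb}) are homogeneous, of weights $0,-e_i,e_i$. So (\ref{reduced}) remains true if $X'$ is replaced by its part of weight zero. The unpaired variables have distinct weights, except for $c$ and $c^*$. As $X'$ is odd, this part must be diagonal:
\[
-w_c\,c^*c+\sum_iw_i\,A^{*i}A_i-\sum_{i<j}w_{ij}\,\lambda^{*ij}\lambda_{ij},
\]
for some numbers $w$. By (\ref{count}), equation (\ref{reduced}) now imposes one condition for each monomial of $Y$. The sum of the $w$ of its fields, minus the sum of the $w$ of its antifields, must equal one minus its number of antifields. We use the following monomials:
\begin{equation}
\begin{array}{lcl}
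c^*[c,c] &:& w_c=0,\\[2pt]
A^{*i}\partial_ic\quad(i\leq r) &:& w_i=w_c,\\[2pt]
c^*A_i\quad(i>r) &:& w_i=w_c,\\[2pt]
\lambda^{*ij}[A_i,A_j] &:& w_{ij}=w_i+w_j,\\[2pt]
\lambda_{12}[A_3,\lambda_{45}] &:& w_{12}+w_3+w_{45}=1 .
\end{array}
\label{table}
\end{equation}
The first four lines force all the $w$ to vanish, which contradicts the last. This proves ($*$).

\bigskip

Let us draw the consequences. By (\ref{five}), the case $r=5$ is exactly the nonexistence statement of (iii), whose proof is now complete. This case never occurs for $d\leq4$, and it occurs for a generic pure spinor when $d\geq5$. The obstruction associated with the Chern-Simons term of Ref.~[9] thus survives down to five dimensions. This agrees with the twists of Chern-Simons type listed in Ref.~[11], from which (iii) could be anticipated for square-zero supercharges.

Since (\ref{u}) can always be solved, ($*$) forbids continuous primitives at every pure spinor, for every $d$. If $pS_{ex}=QX$ with $X$ polynomial in $\chi$ and $p(\chi_0)\neq0$, then $X/p$ would be such a family. Hence every $p\in\I$ vanishes on all pure spinors. These form the highest weight orbit of the spinor representation, and by Kostant's theorem the ideal of such an orbit is generated by quadrics [21]. Since $\mathrm{Sym}^2\mathbf{16}=\mathbf{126}\oplus\mathbf{10}$, these quadrics are the $v^M$. Combining this with (\ref{vexact}), we obtain
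\begin{equation}
\I=\left(\chi\gamma^0\chi,\ \dots,\ \chi\gamma^9\chi\right),\qquad D=10,\quad 1\leq d\leq10 .
\label{ideal}
\end{equation}

It remains to treat the N=3 ghosts in $d=4$. We use the weight basis $|s_1s_2;s_3s_4s_5\rangle$ of spinors, with $s_j=\pm$ and an even number of minus signs. Let $f_j^\pm$ be the null vector which raises or lowers $s_j$, with $j=3,4,5$ internal. The vector $\psi\gamma\psi'$ formed from two basis spinors vanishes unless they agree in exactly one place $j$, and then it is a nonzero multiple of $f_j^{s_j}$. The twelve N=3 ghosts are obtained by omitting the internal labels $(+{+}+)$ and $(-{-}-)$. Among them are
\begin{gather*}
\chi_0=|{+}{+};{+}{-}{-}\rangle+|{+}{-};{+}{+}{-}\rangle,\\
u_4=|{-}{-};{-}{+}{-}\rangle,\qquad u_5=|{-}{+};{+}{-}{+}\rangle .
\end{gather*}
All three are pure. An internal vector annihilates $\chi_0$ only if it annihilates both its terms, so $L\cap\Vi$ is spanned by $f_5^-$ and $f_3^+$. Up to nonzero factors, these vectors are $\chi_0\gamma u_4$ and $\chi_0\gamma u_5$. Thus ($*$) applies within the N=3 ghosts, and the proof of (ii) is complete.

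For $r=4$ the argument gives slightly more. There is then a single line $\chi_0+tu_5$, and the primitives must be \emph{unbounded} along it. Otherwise the finitely many coefficients of $X^{2,0}$, $X^{2,1}$, $X^{3,0}$ would converge along a sequence $t\to0$. Their limits would solve (\ref{e20})--(\ref{e30}) at $\chi_0$, which is all the proof needs. This is the situation at the values $\pm i$ of the twisting parameter of Ref.~[6]. The singularity found there cannot be removed by a better choice of primitive, although (\ref{pure}) provides a primitive at those two points themselves.

\bigskip

In conclusion, the exactness of the action for all nonzero susy ghosts, in the form proposed in Ref.~[4], holds for the theories with at most eight supercharges, where it is given by (\ref{quantum}). It fails for sixteen supercharges, and already for N=3 in four dimensions. Indeed, a formula continuous in $\chi$ and $\overline\chi$ on $\overline\chi\chi=1$ would give continuous primitives on putting $\overline\chi=\chi^\dagger/|\chi|^2$. By (\ref{elim}) and ($*$), this is impossible in any off-shell formulation. For sixteen supercharges it is replaced by (\ref{vexact}), whose denominators generate all possible ones by (\ref{ideal}).

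Finally, these results concern the classical BRST operator on translation invariant local functionals in flat space. We have not considered primitives that depend explicitly on $x$, nor loop corrections to the operator. It would also be interesting to find the ideal $\I$ for an arbitrary linear subspace of the sixteen ghosts, where (\ref{u}) gives a sufficient condition for a singularity.

\end{document}
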